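\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.45cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Pd}{\check{\mathbb{P}}^{n-1}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Discriminants and equisingularity of families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bengu\c{s}-Lasnier, Gaffney and Rangachev studied the Jacobian multiplicity minus the complete intersection discrepancy in flat families of reduced curves over a smooth base of any dimension. They proved that its drop is the degree of the relative polar variety, and that its constancy along a section characterizes Whitney equisingularity and strong simultaneous resolution. We give short, self-contained proofs of both theorems. The invariant is the order of vanishing of the discriminant of a projection to a line, so the first theorem comes down to Rouch\'e's theorem. The second then follows from the classification of coverings of a punctured disk and a rescaling argument.
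\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(C,x)$ be a germ of a reduced curve in $\C^n$, $n\geq 2$, with ideal $I_C=(f_1,\ldots,f_p)$. The $(n-1)\times(n-1)$ minors of the Jacobian matrix of the $f_i$ generate the Jacobian ideal $\Jac(C,x)\subset\Or_{C,x}$. Its multiplicity $e(\Jac(C,x))$ is the colength of a general linear combination of these minors. Now take $n-1$ general linear combinations of the $f_i$. They cut out a reduced complete intersection curve $Z=C\cup W$, where $W$ is the union of the branches not in $C$.

\begin{definition}
The {\it complete intersection discrepancy} of \cite{BLR} is $\cid(C,x):=\dim_\C\Or_{\C^n,x}/(I_C+I_W)$. We write
\[\kappa(C,x):=e(\Jac(C,x))-\cid(C,x),\]
and we write $\kappa(C)$ for the sum of these numbers over the singular points of a representative $C$.
\end{definition}

\textbf{Family setup.} Let $Y$ be a ball about $0$ in $\C^k$, $k\geq1$. Let $(X,0)\subset(\C^n\times Y,0)$ be a germ whose projection $h\colon X\to Y$ is flat, with reduced curves $X_y$ as fibers. All statements concern sufficiently small representatives. Denote by $X^\circ$ the set of points of $X$ at which the fiber is smooth. Let $F$ be a general linear form on $\C^n$. The {\it relative polar variety} $\Gamma_h^k(X)$ is the closure of the set of points of $X^\circ$ at which $F$ is critical on the fiber. Its degree $\deg_Y\Gamma_h^k(X)$ is the number of its points over a general $y$.

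Our first goal is a new proof of the following result \cite[Thm.\ 1.2]{BGR}.

\begin{theorem}[Bengu\c{s}-Lasnier--Gaffney--Rangachev]\label{main}
For all $y$ in a nonempty Zariski open subset of $Y$,
\[\kappa(X_0)-\kappa(X_y)=\deg_Y\Gamma_h^k(X).\]
\end{theorem}

The proof in \cite{BGR} deforms $Z$ and $W$ together with the curve. It shows by linkage and induction on $k$ that $X\cap W$ is flat over $Y$, applies the Multiplicity--Polar Theorem for Buchsbaum--Rim multiplicities, and concludes with the duality formula \cite[Thm.\ 3.9]{BLR}. We use $Z$ and $W$ only for one curve germ at a time, to identify $\kappa$ with the order of a discriminant. In a family the discriminant is a single holomorphic function $\Delta(t,y)$, and we count its zeros in $t$. The dimension of $Y$ plays no role, and the resulting formula (Prop.\ \ref{conservation}) holds for every $y$.

The order of this discriminant is the Milnor number of a function on a curve in the sense of Mond and van Straten \cite{MvS}. For $k=1$, it is pointed out in \cite[Sct.\ 6]{BGR} that their conservation law \cite[Prop.\ 2.2]{MvS} gives a second route to the polar formula. The passage from their number to $\kappa$ goes there through \cite[Cor.\ 3.2]{NT} and \cite[Thm.\ 3.9]{BLR}. That route is the closest earlier one to ours. We make the passage directly in Prop.\ \ref{key}. Its proof is an elementary form of the description of the canonical module by $I_W$ (see \cite{PS} and \cite[Sct.\ 2]{BLR}), and needs neither Grothendieck duality nor the Milnor number of the curve.

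\textbf{Family setup with a section.} Assume in addition that $X$ contains $0\times Y$, which we identify with $Y$.

\textbf{Whitney equisingularity.} Consider sequences $p_i\in X_{\mathrm{sm}}$ and $q_i\in Y$ tending to $0$, such that the lines $\overline{p_iq_i}$ tend to a line $\ell$ and the spaces $T_{p_i}X$ tend to a space $T$. The family is {\it Whitney equisingular} if one always has $\ell\subset T$.

\textbf{Strong simultaneous resolution.} Let $\nu\colon\overline X\to X$ be the normalization. The family admits a {\it strong simultaneous resolution} if $\overline X\to Y$ has smooth fibers and the possibly nonreduced space $\nu^{-1}(Y)$ is, near each point over $0$, isomorphic over $Y$ to the product of its special fiber with $Y$.

The {\it relative Nash blowup} $b_h\colon N_h(X)\to X$ is the closure in $X\times\mathbb P^{n-1}$ of the set of pairs $(p,T_pX_{h(p)})$ with $p\in X^\circ$. The {\it relative conormal space} $c_h\colon C_h(X)\to X$ is the closure in $X\times\Pd$ of the set of pairs $(p,H)$ with $p\in X^\circ$ and $H\supset T_pX_{h(p)}$. Our second goal is the equisingularity criterion \cite[Thm.\ 1.3]{BGR}.

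\begin{theorem}[Bengu\c{s}-Lasnier--Gaffney--Rangachev]\label{equising}
In the family setup with a section, conditions {\rm(i)--(iv)} are equivalent.
\begin{enumerate}
\item[\rm(i)] The number $\kappa(X_y,0)$ does not depend on $y$.
\item[\rm(ii)] Every $X_y\setminus\{0\}$ is smooth, and $\Gamma_h^k(X)$ is empty.
\item[\rm(iii)] Every $X_y\setminus\{0\}$ is smooth, and the family is Whitney equisingular.
\item[\rm(iv)] Every $X_y\setminus\{0\}$ is smooth, and the family admits a strong simultaneous resolution.
\end{enumerate}
In {\rm(ii)}, the emptiness of $\Gamma_h^k(X)$ may be replaced by the finiteness of the fibers of $b_h^{-1}(Y)\to Y$, or by the equidimensionality of the fibers of $c_h^{-1}(Y)\to Y$.
\end{theorem}

For $k=1$ the numerical criterion, in terms of the Milnor number and the multiplicity, is due to Brian\c{c}on, Galligo and Granger \cite{BGG}. For arbitrary $k$ the only earlier proof we know is that of \cite{BGR}. It uses the semicontinuity of the Milnor number, the Chiang-Hsieh--Lipman theorem on simultaneous normalization, the criteria of Teissier and Gaffney for the Whitney conditions, and theorems of Hironaka--Schickhoff and Kleiman--Thorup. We need none of these. We show that (i) makes $X$ a covering of a punctured disk times $Y$, away from one hyperplane section. This gives explicit parametrizations from which (iii) and (iv) can be read off. The implication (iii) $\Rightarrow$ (ii) is proved by rescaling the fibers.

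The use of discriminants and of Puiseux series with parameters in equisingularity goes back to Zariski \cite{Zar}; for higher codimension see Stutz \cite{Stu}, \cite[Thm.\ III.5]{BGG}, and Fern\'andez de Bobadilla, Snoussi and Spivakovsky \cite{FSS}. Two of our steps are special cases of known theorems, namely Hartshorne's connectedness theorem \cite{Har} and Hironaka's equimultiplicity theorem \cite{Hir}. We prove both cases directly, and the Appendix proves the trace formula of Tate that we use. Everything else is textbook commutative algebra and complex analysis. The further results of \cite{BGR}, on Zariski semicontinuity and topological equisingularity, are not treated here.

\section{The discriminant of a curve singularity}\label{curve}

Let $(C,x)$ be as above, and let $F$ be a linear form that is nonconstant on every branch. Set $t:=F-F(x)$, $R:=\C\{t\}$ and $A:=\Or_{C,x}$. The $R$-module $A$ is finite and torsion-free, so it has a basis $(e_i)$. Let $\Tr_A\in A^\vee:=\Hom_R(A,R)$ be the trace. The map $A\to A^\vee$, $a\mapsto a\Tr_A$, has matrix $(\Tr_A(e_ie_j))$. Define
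\[\disc_F(C,x):=\ord_t\det\bigl(\Tr_A(e_ie_j)\bigr)=\dim_\C A^\vee/A\Tr_A.\]
This number vanishes exactly when the trace form of $A/tA$ is nondegenerate. Nilpotents lie in the kernel of that form, so this means that $A/tA=\C$, i.e.\ that $C$ is smooth at $x$ with local coordinate $t$.

Let $\gamma\colon(\C,0)\to(C,x)$ run through the normalizations of the branches, and let $m_\gamma:=\ord(\gamma-x)$ be their multiplicities. Define
\[\tau_F(C,x):=\sum_\gamma\bigl(\ord(t\circ\gamma)-m_\gamma\bigr)\geq0.\]
We have $\tau_F(C,x)=0$ if and only if $\ker F$ contains the tangent line of no branch. In that case we call $F$ {\it transversal} to $(C,x)$. At a smooth point, $\tau_F(C,x)$ is the order of vanishing of $d(F|_C)$.

\begin{proposition}\label{key}
We have $\disc_F(C,x)=\kappa(C,x)+\tau_F(C,x)$. In particular, $\kappa(C,x)\geq0$, with equality if and only if $(C,x)$ is smooth.
\end{proposition}

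\begin{proof}
The second statement follows from the first by taking $F$ transversal.

For a tuple $g=(g_1,\ldots,g_{n-1})$ of elements of $I_C$, define a vector field $\xi_g$ by
\[\xi_g(u):=\det(du,dg_1,\ldots,dg_{n-1}).\]
Its components are, up to sign, the maximal minors of the Jacobian matrix of $g$. Take $g=Mf$ with $M$ a general constant matrix, so that $g$ defines $Z$, and set $J:=\xi_g(t)$. We compute $\dim_\C A/JA$ in two ways.

{\bf Along the branches.} Write $\gamma'(s)=s^{m_\gamma-1}v(s)$ with $v(0)\neq0$. For any tuple $g$ in $I_C$, the vector $\xi_g(\gamma(s))$ either vanishes or spans the common kernel of the $dg_i$, and this kernel contains $v(s)$. So $\xi_g\circ\gamma=a_gv$ with $a_g\in\C\{s\}$. Thus the nonzero ideal $\gamma^*\Jac(C,x)$ is generated by the $a_{f_L}$, where $f_L$ runs through the subtuples of $f$ of length $n-1$. By multilinearity $a_{Mf}=\sum_L\det(M_L)\,a_{f_L}$. This element generates the ideal when $M$ selects a suitable $f_L$, and hence for general $M$. Since $J\circ\gamma=a_{Mf}F(v)$, we get
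\[\ord(J\circ\gamma)=\ord\gamma^*\Jac(C,x)+\ord(t\circ\gamma)-m_\gamma.\]
The colength of a nonzerodivisor of $A$ is the sum of its orders on the branches. Summing over $\gamma$ therefore gives
\begin{equation}\label{first}
\dim_\C A/JA=e(\Jac(C,x))+\tau_F(C,x).
\end{equation}

{\bf By the trace.} The $f_i$ have an isolated common zero on the hyperplane $t=0$, so the same holds for $n-1$ general combinations of them. Hence Tate's formula (Thm.\ \ref{Tate}) applies to $B:=\Or_{Z,x}$: this ring is finite and free over $R$, and $B^\vee$ is a free $B$-module on one generator $\lambda$ with $\Tr_B=J\lambda$.

Regard $I_C$ and $I_W$ as ideals of $B$. They intersect in zero, and each is the annihilator of the other. A functional $b\lambda$ vanishes on the ideal $I_C$ if and only if $bI_C=0$. This gives isomorphisms of $A$-modules
\[A^\vee=I_W\lambda\cong I_W\cong I_WA\subset A.\]
Write $\Tr_A=w\lambda$ with $w\in I_W$. Multiplication by an element of $I_W$ kills $I_C$, so it has the same trace on $B$ as on $A=B/I_C$. Hence $(J-w)\lambda$ vanishes on $I_W$. So $(J-w)I_W=0$, that is, $w=J$ in $A$. Therefore $A^\vee/A\Tr_A\cong I_WA/JA$, and
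\begin{equation}\label{second}
\dim_\C A/JA=\cid(C,x)+\disc_F(C,x).
\end{equation}
Comparing (\ref{first}) and (\ref{second}) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}. Limits of tangent lines}

\subsection{The discriminant of a family}\label{family}
Adopt the family setup, and let $F$ be any linear form transversal to $(X_0,0)$. Choose linear coordinates $x=(t,z)\in\C\times\C^{n-1}$ with $t=F$. Choose a bounded representative of $X$ and a disk $\D$ about $0$ such that
\[\pi\colon X\to\D\times Y,\qquad(t,z,y)\mapsto(t,y)\]
is finite and $\pi^{-1}(0,0)=\{0\}$. The sequence $y_1,\ldots,y_k,t$ is regular in $\Or_{X,0}$, since $h$ is flat and $X_0$ is reduced. By the Auslander--Buchsbaum formula, $\Or_{X,0}$ is free over $\C\{t,y\}$. After shrinking, $\pi_*\Or_X$ has a basis $e_1,\ldots,e_m$. Set
\[\Delta(t,y):=\det\bigl(\Tr(e_ie_j)\bigr).\]
The restriction of $\pi_*\Or_X$ to $\D\times\{y\}$ has as its stalk at $a$ the product of the rings $\Or_{X_y,x}$ with $F(x)=a$. The factors are orthogonal for the trace form, so
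\begin{equation}\label{blocks}
\ord_a\Delta(\cdot,y)=\sum_{x\in X_y,\ F(x)=a}\disc_F(X_y,x).
\end{equation}
By Prop.\ \ref{key}, $\Delta(\cdot,0)$ has order $\kappa(X_0,0)$ at $0$. Shrink $\D$ and then $Y$. By Rouch\'e's theorem, every $\Delta(\cdot,y)$ then has exactly $\kappa(X_0,0)$ zeros in $\D$, counted with multiplicity. Summing (\ref{blocks}) over $a\in\D$ and applying Prop.\ \ref{key}, we obtain the following.

\begin{proposition}\label{conservation}
If $F$ is transversal to $(X_0,0)$, then for every $y\in Y$
\begin{equation}\label{all y}
\kappa(X_0,0)-\kappa(X_y)=\sum_{x\in X_y}\tau_F(X_y,x).
\end{equation}
\end{proposition}

We record two more consequences of the construction. First, $\pi$ is an unramified covering over $\{\Delta\neq0\}$. As $\pi_*\Or_X$ is free, it follows that $X$ is reduced of pure dimension $k+1$, and that preimages of proper analytic subsets of $\D\times Y$ are nowhere dense in $X$. Second, the singular points of the fibers and the critical points of $F$ on the fibers lie in $\pi^{-1}\{\Delta=0\}$, which is finite over $Y$.

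\subsection{Proof of Theorem \ref{main}}
It remains to evaluate the right-hand side of (\ref{all y}) for general $F$ and $y$. This is a standard general position argument. The space $C_h(X)$ has pure dimension $n+k-1$. For $H=\ker F$, let $E_H$ be the set of $p\in X$ such that $(p,H)\in C_h(X)$ and $p$ is either a singular point of its fiber or a degenerate critical point of $F$ on it.

\begin{lemma}\label{general}
The set $E_H$ is analytic, and $\dim_0E_H<k$ for all $H$ in a nonempty Zariski open subset of $\Pd$.
\end{lemma}

\begin{proof}
Let $E\subset C_h(X)$ be the union of the sets $E_H\times\{H\}$. Form the vector fields $\xi_g$ of Sct.\ \ref{curve} from all $(n-1)$-tuples $g$ of equations of $X$, differentiating in $x$ only. They span the tangent lines to the fibers on $X^\circ$ and vanish on $X\setminus X^\circ$. So $E$ is the analytic subset of $C_h(X)$ given by the equations $\xi_g(\xi_gF)=0$.

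Consider the projection $\phi\colon C_h(X)\to Y\times\Pd$, whose source and target have the same dimension. In local coordinates $(s,y)$ on $X^\circ$, the source is the smooth hypersurface $\partial_sF=0$ in $X^\circ\times\Pd$, and $\phi$ forgets $s$. So the critical points of $\phi$ there are given by $\partial_s^2F=0$, and they are the points of $E$. The remaining part of $E$ lies over $X\setminus X^\circ$ and has dimension less than $n+k-1$. By Sard's theorem $\phi(E)$ has measure zero. By Fubini's theorem so does $h(E_H)$, for some $F$ transversal to $(X_0,0)$. For this $F$ the germ of $E_H$ at $0$ is finite over $Y$, so $\dim_0E_H<k$. By the semicontinuity of fiber dimension for $E\to\Pd$, this inequality is a Zariski open condition on $H$.
\end{proof}

Now let $F$ be transversal to $(X_0,0)$ and as in the lemma. After shrinking, $h(E_H)$ is a proper analytic subset of $Y$. Take $y$ outside it. If $p$ is a singular point of $X_y$, then $(p,H)\notin C_h(X)$. Hence $p\notin\Gamma_h^k(X)$, and $H$ contains the tangent line of no branch of $X_y$ at $p$, so $\tau_F(X_y,p)=0$. All critical points of $F$ on the smooth part of $X_y$ are nondegenerate, so each has $\tau_F=1$. Thus the right-hand side of (\ref{all y}) is the number of points of $\Gamma_h^k(X)$ over $y$. This proves Thm.\ \ref{main}.\qed

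\subsection{Limits of tangent lines}
From here on we work in the family setup with a section. The next result contains the last assertion of Thm.\ \ref{equising}.

\begin{proposition}\label{limits}
The following are equivalent: {\rm(a)} $\Gamma_h^k(X)$ is empty; {\rm(b)} $c_h^{-1}(0)\neq\Pd$; {\rm(c)} $b_h^{-1}(Y)\to Y$ has finite fibers; {\rm(d)} $c_h^{-1}(Y)\to Y$ has equidimensional fibers. If they hold, a general $F$ is transversal to every fiber at every point.
\end{proposition}

\begin{proof}
The fiber $c_h^{-1}(p)$ consists of the hyperplanes that contain a line of the nonempty projective variety $b_h^{-1}(p)$. So it has pure dimension $n-2$ if $b_h^{-1}(p)$ is finite, and it is all of $\Pd$ otherwise. The second case cannot occur at every point of $Y$, because $\dim c_h^{-1}(Y)<n+k-1$. Hence (d) $\Leftrightarrow$ (c) $\Rightarrow$ (b).

If (b) holds, a general $H$ lies outside $c_h^{-1}(0)$, and so outside $c_h^{-1}(p)$ for all $p$ near $0$. This gives (a), (c) and the last assertion. If (b) fails, every fiber of $C_h(X)\to\Pd$ passes through $0$ and has dimension at least $k$ there. By Lem.\ \ref{general}, for general $H$ the germ of this fiber is not contained in $E_H$. So it has points in $X^\circ$ arbitrarily close to $0$, and (a) fails.
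\end{proof}

\section{Equisingularity}

\subsection{Simultaneous parametrization}
We compare the conditions of Thm.\ \ref{equising} with the following one.
\begin{enumerate}
\item[(P)] Every $X_y\setminus\{0\}$ is smooth, and at each point of $\nu^{-1}(0)$ the space $\overline X$ is smooth, with local coordinates $(s,y)$ in which
\begin{equation}\label{param}
\nu(s,y)=\bigl(s^{q}v(s,y),y\bigr),\qquad q\geq1,\quad v\ \text{holomorphic},\quad v(0,0)\neq0.
\end{equation}
\end{enumerate}

\begin{proposition}\label{Puiseux}
If $\kappa(X_y,0)$ does not depend on $y$, then {\rm(P)} holds.
\end{proposition}

\begin{proof}
Keep the notation of Sct.\ \ref{family}. The numbers $\kappa$ and $\tau_F$ are nonnegative. So (\ref{all y}) forces $\kappa(X_y,x)=0$ for $x\neq0$, and $\tau_F(X_y,x)=0$ for all $x$. Thus $X_y\setminus\{0\}$ is smooth, and by (\ref{blocks}) $\Delta$ has no zeros off $t=0$. Hence $\pi$ is an unramified covering over $(\D\setminus\{0\})\times Y$. This space has fundamental group $\mathbb Z$, so the connected components of the covering have biholomorphic parametrizations
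\[\nu_j(s,y)=\bigl(s^{q_j},z_j(s,y),y\bigr),\qquad s^{q_j}\in\D\setminus\{0\}.\]
The $z_j$ are bounded, so they extend holomorphically across $s=0$. Let $X^j$ be the image of the extended map $\nu_j$. These closed sets cover $X$, they meet only over $t=0$, and they all contain $0$. Together the $\nu_j$ form a finite bimeromorphic map from a manifold onto $X$, which is therefore the normalization.

We claim that $z_j(0,y)\equiv0$ for all $j$. This holds for at least one $j$, since the finitely many graphs of the $z_j(0,\cdot)$ cover $Y\subset X$. Let $X'$ be the union of the $X^j$ for which it holds, and let $X''$ be the union of the others. As $X'\cap\{t=0\}=Y$, the set $X'\cap X''$ is a proper analytic subset of $Y$. Its image in $\D\times Y$ has codimension at least two. Off this image, the function equal to $1$ on $X'$ and to $0$ on $X''$ is a section of the free sheaf $\pi_*\Or_X$. By Hartogs' theorem its coefficients extend, so it extends holomorphically to $X$. By continuity, the extension is $1$ on all of $X'$ and $0$ on all of $X''$. Every $X^j$ contains $0$, so $X''$ is empty. This proves the claim.

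For each $y$, the injective map $s\mapsto(s^{q_j},z_j(s,y))$ now normalizes a branch of $(X_y,0)$. Since $\tau_F(X_y,0)=0$, we have $\ord_sz_j(s,y)\geq q_j$. So (\ref{param}) holds with $v=(1,z_j/s^{q_j})$.
\end{proof}

\subsection{Whitney's condition}
The next proposition replaces Hironaka's equimultiplicity theorem \cite{Hir}. It uses Whitney's condition only at the origin. The scale $\rho$ in the proof is the usual one from the method of Newton polygons.

\begin{proposition}\label{rescale}
Suppose every $X_y\setminus\{0\}$ is smooth and the family is Whitney equisingular. If $F$ is transversal to $(X_0,0)$, then $\ker F\notin c_h^{-1}(0)$.
\end{proposition}

\begin{proof}
{\bf Tangents and secants.} Let $p_i=(x_i,y_i)\to0$ in $X\setminus Y$, and suppose $T_{p_i}X\to T$ and $x_i/|x_i|\to u$. For $w\in\C^k$, the secant from $(0,y_i-|x_i|w)$ to $p_i$ tends to the line spanned by $(u,w)$. So $T$ contains $\C u\times\C^k$, and it equals this space by dimension. Every limit of the lines $T_{x_i}X_{y_i}$ lies in $T\cap(\C^n\times0)=\C u$. By compactness we conclude that
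\begin{equation}\label{angle}
\text{the angle between $T_xX_y$ and $\C x$ tends to $0$ as $(x,y)\to0$ in $X\setminus Y$.}
\end{equation}
Thus every line of $b_h^{-1}(0)$ is a limit of lines $\C x$. In the coordinates of Sct.\ \ref{family}, it therefore suffices to prove that $z=O(|t|)$ on $X$ near $0$.

{\bf Rescaling.} For $1\leq l\leq n-1$ and $1\leq j\leq m$, let
\[\sigma_{lj}(t,y)=\sum_{r\geq0}\alpha_{ljr}(y)\,t^r\]
be the $j$th elementary symmetric function of the values of the $l$th coordinate of $z$ on the $m$ sheets of $\pi$. It is holomorphic, because up to sign it is a coefficient of the characteristic polynomial of this coordinate acting on $\pi_*\Or_X$. By transversality $z=O(|t|)$ on $X_0$, so $\alpha_{ljr}(0)=0$ for $r<j$. Hence
\[\rho(y):=\max_{l,\ r<j}|\alpha_{ljr}(y)|^{1/(j-r)}\]
tends to $0$ with $y$. If $\rho$ vanishes near $0$, then the coordinates of $z/t$ satisfy monic equations with bounded coefficients $\pm\sigma_{lj}/t^j$, and we are done.

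Otherwise choose $y_i\to0$ with $\rho_i:=\rho(y_i)>0$. The symmetric functions of the dilated curve $\rho_i^{-1}X_{y_i}$ are
\begin{equation}\label{dilated}
\rho_i^{-j}\sigma_{lj}(\rho_it,y_i)=\sum_{r\geq0}\rho_i^{\,r-j}\alpha_{ljr}(y_i)\,t^r.
\end{equation}
The largest modulus of a coefficient with $r<j$, over all $l$ and $j$, is exactly $1$. The coefficient with $r=j$ converges, and the rest of the series is $O(\rho_i)$ on bounded sets. Along a subsequence, the functions (\ref{dilated}) therefore converge on bounded sets to polynomials $Q_{lj}(t)$, and some $Q_{lj}$ has a nonzero term of degree less than $j$.

Each function $\Delta(\rho_it,y_i)$ has at most $\kappa(X_0,0)$ zeros. Fix $\kappa(X_0,0)+1$ disjoint disks in $\C\setminus\{0\}$. Along a further subsequence, one of them, say $V$, contains none of these zeros. Over $V$ the dilated curve is then the union of the graphs of $m$ holomorphic maps $V\to\C^{n-1}$. These maps are uniformly bounded, because their symmetric functions (\ref{dilated}) are. By Montel's theorem we may assume that they converge, with their derivatives, to maps $\zeta_1,\ldots,\zeta_m$. Dilations preserve angles, so (\ref{angle}) shows that $(1,\zeta_a'(t))$ is proportional to $(t,\zeta_a(t))$ for each $a$. That is, $t\zeta_a'=\zeta_a$, and $\zeta_a/t$ is constant. So every $Q_{lj}$ is a constant multiple of $t^j$, a contradiction.
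\end{proof}

\subsection{Proof of Theorem \ref{equising}}
The implication (i) $\Rightarrow$ (P) is Prop.\ \ref{Puiseux}.

(P) $\Rightarrow$ (iii). Take sequences $p_i$ and $q_i$ as in the definition. After moving the $p_i$ slightly and passing to a subsequence, we may assume that $p_i=\nu(s_i,y_i)$ in a single chart (\ref{param}), with $s_i\neq0$ and $(s_i,y_i)\to0$. Let $\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis of $\C^k$. For $s\neq0$ the tangent space at $\nu(s,y)$ is spanned by
\[(qv+s\,\partial_sv,\,0)\qquad\text{and}\qquad(s^q\,\partial v/\partial y_l,\,\varepsilon_l),\quad l=1,\ldots,k.\]
So $T=\C v(0,0)\times\C^k$. The direction of the $i$th secant lies in $\C v(s_i,y_i)\times\C^k$, and these spaces also tend to $T$. Hence $\ell\subset T$.

(iii) $\Rightarrow$ (ii). Combine Prop.\ \ref{rescale} and Prop.\ \ref{limits}.

(ii) $\Rightarrow$ (i). By Prop.\ \ref{limits}, the right-hand side of (\ref{all y}) vanishes for general $F$ and all $y$. As $X_y\setminus\{0\}$ is smooth, we get $\kappa(X_0,0)=\kappa(X_y)=\kappa(X_y,0)$.

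(P) $\Rightarrow$ (iv). In a chart (\ref{param}) the fibers of $\overline X$ are disks, and $\nu^{-1}(Y)$ is defined by the ideal $(s^q)$.

(iv) $\Rightarrow$ (P). At a point of $\nu^{-1}(0)$, lift a local coordinate of the smooth curve $\overline X_0$ to a function $s$ on $\overline X$. Then $s,y_1,\ldots,y_k$ generate the maximal ideal. Since $\dim\overline X=k+1$, the space $\overline X$ is smooth there, with these functions as coordinates. Write $\nu(s,y)=(x(s,y),y)$. By local triviality, the support of $\nu^{-1}(Y)$ is the graph of a holomorphic function of $y$, and all fibers of $\nu^{-1}(Y)\to Y$ have the same length $q$. Translate $s$ so that this graph is $s=0$. Then the vector $x(\cdot,y)$ vanishes to order exactly $q$ at $s=0$ for every $y$, which is (\ref{param}).\qed

\section{Appendix}

The following formula is due to Tate \cite[Appendix]{MR}; see also Scheja and Storch \cite{SS}. For completeness we prove it, by the classical method of computing the different in codimension one.

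\begin{theorem}[Tate]\label{Tate}
Let $G=(t,g_1,\ldots,g_{n-1})\colon(\C^n,0)\to(\C^n,0)$ be a finite map germ with Jacobian determinant $J$. Set $R:=\C\{t\}$ and $B:=\Or_{\C^n,0}/(g_1,\ldots,g_{n-1})$. Then $B$ is finite and free over $R$, and $\Hom_R(B,R)$ is a free $B$-module on one generator $\lambda$ with $\Tr_B=J\lambda$.
\end{theorem}

\begin{proof}
Let $S$ and $P$ be the local rings of the source and the target of $G$. It suffices to prove the statement for $S$ over $P$. Indeed, $B=S\otimes_PR$, and the dual and the trace of a finite free algebra commute with base change.

The components of $G$ form a regular sequence in $S$, so $S$ is free over $P$ by the Auslander--Buchsbaum formula. Then $S^\vee:=\Hom_P(S,P)$ is also free over $P$, so the same sequence is regular on $S^\vee$. By the same formula $S^\vee$ is free over $S$. Comparing ranks over $P$ shows that it has one generator $\lambda$. Write $\Tr_S=\theta\lambda$. We will show that $\theta$ and $J$ have the same divisor. Then $\theta/J$ is a unit, which can be absorbed in $\lambda$.

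By coherence, at each point $p$ near $0$ the functional $\lambda$ induces a generator of the dual of $\Or_p$ over $\Or_{G(p)}$, and the local trace is $\theta$ times this generator. Let $p$ be a general point of an irreducible hypersurface $D$. Near $p$, the finite map $G$ sends $D$ isomorphically onto a smooth hypersurface $w_1=0$, and $w_1\circ G$ is a power of a reduced equation $u_1$ of $D$. So in suitable local coordinates $G=(u_1^q,u_2,\ldots,u_n)$, and $\Or_p$ has the basis $1,u_1,\ldots,u_1^{q-1}$. Let $\lambda'$ be the functional that takes the coefficient of $u_1^{q-1}$. The dual basis is $u_1^{q-1}\lambda',\ldots,u_1\lambda',\lambda'$. Hence $\lambda'$ generates the dual, and the local trace is $qu_1^{q-1}\lambda'$. Thus $\theta$ and $J$ both vanish to order $q-1$ along $D$.
\end{proof}

\end{document}
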